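\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ff{\varphi}
\def\ee{\varepsilon}
\def\im{\mathrm{i}}
\def\la{\langle}
\def\ra{\rangle}
\def\dG{d\Gamma}
\def\sx{\mathsf{x}}
\def\sk{\mathsf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An asymptotically free spin chain]{An Asymptotically Free Spin Chain:\\
Time Evolution in the Folded XXZ Model\\ Produces Freeness at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

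\begin{abstract}
We show that free independence can arise from the time evolution of a local Hamiltonian,
with no randomness and no large-$N$ limit. More precisely, we consider the folded XXZ
chain, a translation invariant three-site Hamiltonian on qubits, in infinite volume and at
an arbitrary temperature. We prove that the observables at time $0$ and the observables at
time $t$ become free as $t\to\infty$, along every ray inside an explicit cone. Thus the
out-of-time-order correlators of all orders and of all centered observables tend to zero.
Since the model is integrable, asymptotic freeness does not imply quantum chaos.
\end{abstract}

\maketitle

\section{Introduction}

A classical dynamical system is mixing if observables measured at two distant times become
independent. A quantum system can lose its memory in more than one way. The observables
at the two times may commute in the limit, as the even observables of a free Fermi gas do.
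They may also become \emph{free} in the sense of Voiculescu \cite{VDN}, which means that
all alternating products of centered observables have vanishing expectation. In physics
these expectations are called out-of-time-order correlators, and their decay at all
orders is regarded as a strong form of scrambling. A system in which it occurs for all
observables is called an \emph{F-system} in \cite{CFJPK}.

The idea of reading off a noncommutative independence from multi-time correlations goes
back at least to Benatti and Fannes \cite{BF}. It is now widely expected that chaotic
many-body Hamiltonians produce freeness. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES}
proved this when the Hamiltonian is a large Wigner matrix, which has no spatial structure.
Fava, Kurchan and Pappalardi \cite{FKP} derived it, after time averaging, from the
eigenstate thermalization hypothesis. The closest earlier work is that of Chen and
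Kudler-Flam \cite{CK}. They obtain decay at all orders for a generic class of dual-unitary
circuits, from the leading eigenvectors of light-cone transfer matrices. These are
discrete-time models, considered at infinite temperature. To our knowledge it has
remained open whether there is any finite-range Hamiltonian on an infinite lattice of
finite-dimensional spins whose dynamics is asymptotically free.

We give such a Hamiltonian. On $\cA=\bigotimes_{j\in\ZZ}M_2(\CC)$ consider
\begin{equation}\label{eq:H}
H=\sum_{j}\bigl(|110\ra\la 011|+|011\ra\la 110|\bigr)_{j,j+1,j+2}.
\end{equation}
This is the \emph{folded XXZ chain} in its three-site form \cite{ZF,PGH,P}. Let
$\alpha_t$ be its dynamics, $\tau_x$ the translation by $x$ sites, and $\ff_\beta$ its
unique KMS state at inverse temperature $\beta$. Our main result is the following.

\begin{theorem}\label{thm:main}
For each $\beta\in\RR$ there is an explicit $v_\beta\in(2,4)$, with $v_0=3$, which has the
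following property. Let $x(t)\in\ZZ$ satisfy $x(t)/t\to v$ with $|v|<v_\beta$, and put
$\pi_0^t=\mathrm{id}$ and $\pi_1^t=\alpha_t\circ\tau_{x(t)}$. Then
\[
\lim_{t\to\infty}\ff_\beta\bigl(\pi^t_{i(1)}(a_1)\cdots\pi^t_{i(l)}(a_l)\bigr)=0
\]
for all $l\geq1$, all $i(1)\neq i(2)\neq\dots\neq i(l)$ in $\{0,1\}$, and all
$a_1,\dots,a_l\in\cA$ with $\ff_\beta(a_1)=\dots=\ff_\beta(a_l)=0$.
\end{theorem}

Equivalently, the joint distribution of the two copies of $\cA$ converges to the free
product $\ff_\beta*\ff_\beta$. The case $x(t)=0$ says that $(\cA,\ff_\beta,\alpha_t)$ is
an F-system. For example, if $\beta=0$ and $a,b$ are nontrivial Pauli strings, then the
distribution of $a+\alpha_t(b)$ converges to the arcsine law on $[-2,2]$. The number
$v_\beta$ is defined in \eqref{eq:constants}; it is the maximal speed of the particles of
the model.

The chain \eqref{eq:H} is integrable, so the theorem also shows that asymptotic freeness
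in infinite volume is not a criterion for chaos. There were earlier signs that integrable
systems can imitate scrambling. Lin and Motrunich \cite{LM} observed numerically that the
four-point correlator of the order parameter of the critical Ising chain decays like
$t^{-1/4}$. The role of scattering shifts in operator spreading was explained in
\cite{GHKV}, and higher order correlators of Luttinger liquids were studied in \cite{DMM}.

Our proof does not compute any correlator. We show that every limit distribution has a
quantum symmetry, and that this symmetry forces freeness. The symmetry comes from the slow
modulations of a particle wave, which form a copy of $L^2(\RR)$. A particle transforms an
observable by a fixed map $\sigma$ if it is moved from its right to its left. On
$L^2(\RR)$, being on the left at time $0$ and being on the left at time $t$ are described
by two projections which do not commute. The step from there to freeness uses a technique
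of K\"ostler and Speicher \cite[Section 5]{KS}, who force alternating moments to vanish by
evaluating an invariance identity on two noncommuting projections and combining this with
an ergodic theorem.

Section 2 contains the facts we need about spin chains and the known reduction of
\eqref{eq:H} to free fermions. In Section 3 we define the quantum symmetry and prove that
it implies freeness, provided that $\sigma$ is mixing. In Section 4 we construct $\sigma$
and prove that it is mixing. Section 5 builds a probability space which contains the
observables at both times together with the slow modes. In Section 6 we establish the
symmetry and finish the proof of Theorem \ref{thm:main}. We end with an example which shows
why the mixing of $\sigma$ is needed.

\section{Preliminaries}

\subsection{Spin chains and KMS states}
For a finite interval $\Lambda$ let $H_\Lambda$ be the sum of the terms of \eqref{eq:H}
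contained in $\Lambda$, and let $\ff_{\beta,\Lambda}$ be its Gibbs state. The following
results hold for all translation invariant finite-range interactions on $\ZZ$.
\begin{itemize}
\item[(S1)] There is $C_1$ such that, for local $a$, the norm of
$\alpha_t\tau_x(a)-e^{\im tH_\Lambda}\tau_x(a)e^{-\im tH_\Lambda}$ tends to $0$ as
$t\to\infty$, uniformly in $|x|\leq4t$ and $\Lambda\supset[-C_1t,C_1t]$ \cite{LR}.
\item[(S2)] The KMS state $\ff_\beta$ is unique \cite{A75}. Hence it is a faithful,
translation invariant factor state, and it is ergodic for translations \cite{BR}.
\item[(S3)] For local $a$ and $s\in\RR$ one has
$\sup_\Lambda\|e^{sH_\Lambda}ae^{-sH_\Lambda}\|<\infty$ \cite{A69}.
\item[(S4)] There is a function $\delta(r)\to0$ such that
$|\ff_{\beta,\Lambda}(a)-\ff_\beta(a)|\leq\delta(r)\|a\|$ whenever $a$ is supported in a
subinterval of $\Lambda$, of any length, at distance at least $r$ from $\ZZ\setminus\Lambda$.
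This is the local indistinguishability of Gibbs states \cite{A69,BCP}.
\end{itemize}
We denote by $\cM$ the factor generated by $\cA$ in the GNS representation of $\ff_\beta$.

For any KMS state $\omega$ of a $C^*$-dynamical system, the GNS vector is separating for
the generated von Neumann algebra. Moreover, an element $b$ which is fixed by the dynamics
lies in the \emph{centralizer}, i.e., $\omega(ab)=\omega(ba)$ for all $a$. See \cite{BR}.
For $\beta=0$, a KMS state means an invariant trace.

\subsection{Dimers and free fermions}
We recall the solution of the model; see \cite{MBD,ZF,PGH}. Read from the left, a finite
word in $0$ and $1$ splits uniquely into \emph{letters}
\[
11\quad(\text{a \emph{dimer}}),\qquad\qquad 0\ \text{ or }\ 10\quad(\text{a \emph{spacer}}),
\]
possibly followed by a single $1$, which is not counted as a letter. Every $0$ is the end
of a letter. Let $\cH$ be the Hilbert space which has all finite words as an orthonormal
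basis. The words of length $L$ span $\cH_L=(\CC^2)^{\otimes L}$, on which $H$ acts as
$H_{[1,L]}$.

A word with $M$ letters is determined by the set of places $y\in\{1,\dots,M\}$ of its
dimers, by its sequence of spacers, and by the presence of a final $1$. We regard the
dimers as fermions on $\{1,\dots,M\}$. Thus $c_y^*c_y$ is the indicator that letter $y$ is
a dimer. For $y\neq y'$, the operator $c_y^*c_{y'}$ kills a word unless letter $y$ is a
spacer and letter $y'$ is a dimer. In that case it replaces $y'$ by $y$ in the set of
places, keeps the sequence of spacers, and multiplies by $-1$ for each dimer strictly
between $y$ and $y'$. These operators preserve $L$ and $M$. Put
$\dG(h)=\sum h_{yy'}c_y^*c_{y'}$. The moves $110\leftrightarrow011$ are exactly the
exchanges of a dimer with an adjacent spacer. Hence, on words with $M$ letters,
\[
H=\dG(\Delta_M),
\]
where $\Delta_M$ is the adjacency matrix of the path $\{1,\dots,M\}$. On $\ell^2(\ZZ)$ we
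write $(Sf)(y)=f(y-1)$ and $\Delta=S+S^*$.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace norm and the Hilbert--Schmidt norm. One
has $[\dG(h),\dG(h')]=\dG([h,h'])$ and $\|\dG(h)\|\leq\|h\|_1$. In the gauge invariant
quasi-free state with covariance $0\leq F\leq1$, moments are given by Wick's formula. In
particular $\dG(h)$ has mean $\Tr(Fh)$ and variance at most $\|h\|_2^2$. The number of
particles in a set $I$ has generating function $\det(1+(z-1)1_IF1_I)$, so it is distributed
like a sum of $|I|$ independent Bernoulli variables.

\subsection{Thermal ensembles}
Fix $\beta$. Put $W(s)=\zeta+\zeta^2+\zeta^2e^{-\beta s}$, where $\zeta>0$ is determined by
$\int_0^\pi\log W(2\cos q)\,dq=0$, and put $F(s)=\zeta^2e^{-\beta s}/W(s)$. Define
\begin{equation}\label{eq:constants}
\begin{gathered}
\rho=\frac1\pi\int_0^\pi F(2\cos q)\,dq,\qquad \mu=\frac{1+2\zeta}{1+\zeta},\\
\gamma=2\rho+(1-\rho)\mu,\qquad v_\beta=2\gamma .
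\end{gathered}
\end{equation}
Then $1<\gamma<2$. For $\beta=0$ we get $\zeta=1/2$, $\rho=1/4$, $\mu=4/3$ and $v_0=3$.

The restriction of $\zeta^Le^{-\beta H}$ to the words with $M$ letters has trace
\begin{equation}\label{eq:weight}
(1+\zeta)\prod_{j=1}^MW\Bigl(2\cos\frac{\pi j}{M+1}\Bigr).
\end{equation}
By the choice of $\zeta$, this is bounded above and away from $0$, uniformly in $M$. Let
$\nu_M$ be the state obtained by normalizing this restriction. Under $\nu_M$ the dimers are
quasi-free with covariance $F(\Delta_M)$. Given their places, the spacers are independent
and identically distributed, with mean length $\mu$. Since $F$ is analytic near $[-2,2]$,
approximation by polynomials gives
\begin{equation}\label{eq:F}
\|(F(\Delta_M)-F(\Delta))\delta_y\|\leq Ce^{-c\min(y,M-y)}.
\end{equation}
So $\rho$ is the density of dimers and $\gamma$ is the mean length of a letter.

\section{Quantum invariance implies freeness}

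On $L^2(\RR)$ let $\sx$ and $\sk=-\im\,d/dx$ be position and momentum, and put
\[
P_0=1_{\{\sx<0\}},\qquad P_1=1_{\{\sk>0\}},\qquad P_i^{(1)}=P_i,\qquad P_i^{(0)}=1-P_i.
\]

\begin{definition}
Let $\cN$ be a von Neumann algebra with a faithful normal state $\omega$. Let $\cS$ be a set
with a map $\sigma:\cS\to\cS$, and let $\pi_0,\pi_1$ be maps from $\cS$ to the unit ball of
$\cN$. We call the joint distribution of $\pi_0,\pi_1$ \emph{quantum invariant} if, for all
$l$, all $i(1),\dots,i(l)\in\{0,1\}$ and all $g_1,\dots,g_l\in\cS$,
\begin{multline}\label{eq:invariance}
\omega\bigl(\pi_{i(1)}(g_1)\cdots\pi_{i(l)}(g_l)\bigr)\cdot1\\
=\sum_{\epsilon\in\{0,1\}^l}P_{i(l)}^{(\epsilon_l)}\cdots P_{i(1)}^{(\epsilon_1)}\;
\omega\bigl(\pi_{i(1)}(\sigma^{\epsilon_1}g_1)\cdots\pi_{i(l)}(\sigma^{\epsilon_l}g_l)\bigr)
\end{multline}
holds as an identity of operators on $L^2(\RR)$.
\end{definition}

If $P_0$ and $P_1$ commuted, this would only say that $\sigma$ may be applied to each of
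the two copies separately. As they do not, it says much more.

\begin{proposition}\label{prop:free}
Assume that the joint distribution is quantum invariant. Let $\cS_0$ be the set of
$g\in\cS$ for which all weak limit points of $(\pi_i(\sigma^kg))_{k\geq0}$, $i=0,1$, are
scalars. Then for $i(1)\neq\dots\neq i(l)$ and $g_1,\dots,g_l\in\cS_0$ we have
\[
\omega\Bigl(\prod_{s=1}^l\bigl(\pi_{i(s)}(g_s)-\omega(\pi_{i(s)}(g_s))\bigr)\Bigr)=0 .
\]
\end{proposition}

\begin{proof}
We first show that an alternating product $Q$ of $l$ factors $P_0,P_1$ is not a linear
combination of $1$ and shorter products. The operator $P_0P_1P_0$ has infinite spectrum.
Indeed, on $L^2(\RR_-)$ the operator $2P_0P_1P_0-1$ is, up to a phase, the Hilbert transform
of the half-line. The substitution $x=-e^u$ turns it into the Fourier multiplier
$\pm\tanh(\pi\xi)$. Now suppose that there were such a linear relation. Multiply it on the
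left by $P_0$ if $Q$ begins with $P_1$, and by $P_0P_1$ otherwise. Proceed symmetrically on
the right. Every term becomes a power of $P_0P_1P_0$ (with zeroth power $P_0$), and $Q$
gives a strictly higher power than the other terms. So a nonzero polynomial annihilates
$P_0P_1P_0$, which is impossible.

Next insert
\[
\pi_i(\sigma g)\otimes P_i+\pi_i(g)\otimes(1-P_i)
=\pi_i(g)\otimes1+\bigl(\pi_i(\sigma g)-\pi_i(g)\bigr)\otimes P_i
\]
into \eqref{eq:invariance}. For alternating indices there is only one product of $l$
projections in the resulting expansion, so its coefficient vanishes:
\[
\omega\Bigl(\prod_{s=1}^l\bigl(\pi_{i(s)}(\sigma g_s)-\pi_{i(s)}(g_s)\bigr)\Bigr)=0
\qquad\text{for all }g_1,\dots,g_l\in\cS .
\]
By telescoping, this remains true with $\sigma^{k_s}g_s$ in place of $\sigma g_s$, for
arbitrary $k_1,\dots,k_l$. The case $l=1$ shows that $\omega(\pi_i(\sigma^kg))$ does not
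depend on $k$. Hence $\pi_i(\sigma^kg)\to\omega(\pi_i(g))$ weakly for $g\in\cS_0$. Now let
$k_1,\dots,k_l$ tend to infinity one after the other.
\end{proof}

\section{Properties of the passage map}

We now describe what happens to a configuration when a dimer is carried through it.

\subsection{The map $\sigma$}
Let $X$ be the set of $\eta\in\{0,1\}^\ZZ$ with infinitely many zeros in both directions.
Cut $\eta$ in front of each zero, and replace each block according to
\begin{equation}\label{eq:block}
0\,1^{2m+r}\ \longmapsto\ 1^{2m}\,0\,1^r\qquad(m\geq0,\ r\in\{0,1\}).
\end{equation}
Then shift everything two sites to the right, and call the result $T\eta$. Suppose that the
zeros of $\eta$ are at the sites $z_i$ and that $z_i$ is followed by exactly $2m_i+r_i$
ones. Then $T$ acts by
\begin{equation}\label{eq:T}
z_i\mapsto z_i+2m_i+2,\qquad m_i\mapsto m_{i+1},\qquad r_i\mapsto r_i .
\end{equation}
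Thus $T$ is a Borel bijection of $X$. Write $\eta'\sim\eta$ if the two configurations differ
at finitely many sites. In that case let $D(\eta',\eta)$ and $d(\eta',\eta)$ be the excess of
dimers and the excess of letters of $\eta'$ over $\eta$, counted between two common zeros which
enclose all differences. By \eqref{eq:T}, the map $T$ preserves $\sim$, $D$ and $d$.

\begin{definition}
A \emph{move} is an operator on $\ell^2(X)$ of the form
$g\delta_\eta=c(\eta)\delta_{\eta^g}$. Here $c$ and $\eta\mapsto\eta^g$ are Borel,
$|c|\in\{0,1\}$, $\eta^g\sim\eta$, and $\eta\mapsto\eta^g$ is injective on $\{c\neq0\}$. Let
$\cS$ be the semigroup of moves. For a real parameter $p$, to be fixed in Section 5,
define $\sigma:\cS\to\cS$ by
\[
\sigma(g)\delta_{T\eta}=(-1)^{D(\eta^g,\eta)}e^{-\im p\,d(\eta^g,\eta)}c(\eta)\,
\delta_{T\eta^g}.
\]
\end{definition}

The map $\sigma$ is multiplicative. It respects countable orthogonal sums, i.e., sums of
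moves with orthogonal initial and orthogonal final projections. It sends a function $c$ to
$c\circ T^{-1}$. The local matrix units $|w'\ra\la w|$ are moves.

Every move defines an element of $\cM$, as follows. The diagonal subalgebra of $\cA$ is
$C(\{0,1\}^\ZZ)$, so the spectral theorem represents bounded Borel functions in $\cM$. The
measure given by $\ff_\beta$ is ergodic and has full support, by (S2). Hence almost every
configuration contains $00$ infinitely often in both directions, and $X$ has full measure.
Split a move according to the finite set of sites which it flips. This writes it as an
orthogonal sum of terms, each a local spin flip times a Borel function. The same sum
converges strongly in $\cM$. The resulting map $\cS\to\cM$ is multiplicative and respects
orthogonal sums, and we omit it from the notation.

\begin{proposition}\label{prop:mixing}
If $g$ is a local matrix unit, then all weak limit points of $(\sigma^kg)_{k\geq0}$ in $\cM$
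are scalars.
\end{proposition}

\begin{proof}
Let $g$ be supported on sites $\geq j$, and fix $q\in\ZZ$. Number the zeros of $\eta$ so
that $z_0$ is the first one to the right of $q$. By \eqref{eq:T}, the configuration
$T^{-k}\eta$ has the data $m_{i-k}$ and $r_i$, and its zero with number $k$ is at the site
\begin{equation}\label{eq:zk}
z_k-2k-2\sum_{i=0}^{k-1}m_i=z_0-\sum_{i=0}^{k-1}(1-r_i).
\end{equation}
Let $G_k$ be the set of $\eta$ for which this site is smaller than $j$. It depends only on
$\eta|_{(q,\infty)}$. The sets $G_k$ increase to a set of full measure, because $r_i=0$
for infinitely many $i\geq0$, almost surely.

Let $\eta\in G_k$. The part of $T^{-k}\eta$ to the right of the site \eqref{eq:zk} is given
by $(m_i)_{i\geq0}$ and $(r_i)_{i\geq k}$, and $g$ acts within this part. So whether $g$
kills $T^{-k}\eta$, the new values of these two sequences, and the excesses $D$ and $d$ all
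depend only on $\eta|_{(q,\infty)}$. The site \eqref{eq:zk}, the $m_i$ with $i<0$ and the
$r_i$ with $i<k$ are unchanged. Now apply $T^k$. By \eqref{eq:zk} we recover the same $z_0$,
and hence the same configuration to the left of $z_0$. The accumulated phase is
$((-1)^De^{-\im pd})^k$.

Thus the move $\sigma^k(g)1_{G_k}$ reads and changes only sites $>q$, so it commutes with all
local observables on sites $\leq q$. Since $1_{G_k}\to1$ strongly, every weak limit point of
$\sigma^kg$ commutes with them too. As $q$ is arbitrary, such a limit point lies in the
center of the factor $\cM$.
\end{proof}

\subsection{Exchange relations}
In general $\sigma$ does not preserve locality. It does so on a generating family. For a
finite word $w$ which begins with $0$, let $\hat w$ be the result of applying
\eqref{eq:block} to its blocks, and let $D(w)$ be its number of dimers.

\begin{definition}
Let $w,w'$ be words of the same length, both beginning with $0$, and let $j\in\ZZ$ and
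$m\geq0$. The corresponding \emph{elementary move} $E$ acts on the configurations which read
$w\,0\,1^{2m}$ from site $j$ on, not followed by $11$. It replaces $w$ by $w'$ in these, and
it kills all others.
\end{definition}

The move $E$ is a local observable, supported on $\Lambda_E=[j,j+|w|+2m+2]$. The excesses
$D=D(w')-D(w)$ and $d$ are constants for $E$. Every local matrix unit is an orthogonal sum of
elementary moves: split according to the last zero before its support, the first zero after
its support, and the number of dimers following that zero.

The decomposition of a configuration into pieces $1^{2m}01^r$ is unique. Therefore $\eta$
satisfies the condition defining $E$ if and only if $T\eta$ reads $\hat w\,1^{2m}0$ from site
$j+2$ on, not preceded by $11$. On these configurations $\sigma(E)$ replaces $\hat w$ by
$\hat w'$ and multiplies by $(-1)^De^{-\im pd}$. So $\sigma(E)$ is also supported on
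$\Lambda_E$. In particular both operators act on finite words containing this interval.

\begin{proposition}\label{prop:exchange}
Let $E$ be an elementary move and $\eta$ a finite word containing $\Lambda_E$. Call a letter of
$\eta$ \emph{left} if it ends at least three sites before $\Lambda_E$, and \emph{right} if it begins
after $\Lambda_E$. The following identities hold when applied to $\eta$:
\begin{align*}
c_y^*c_{y'}E&=E\,c_y^*c_{y'}&&\text{if $y$ and $y'$ are left,}\\
c_{y+d}^*c_{y'+d}E&=E\,c_y^*c_{y'}&&\text{if $y$ and $y'$ are right,}\\
c_y^*c_{y'+d}E&=e^{\im pd}\sigma(E)\,c_y^*c_{y'}&&\text{if $y$ is left and $y'$ is right.}
\end{align*}
\end{proposition}

\begin{proof}
The move $E$ changes only the letters between two zeros which it leaves in place. It keeps
the left letters, and it keeps the right letters while adding $d$ to their numbers. The
operator $c_y^*c_{y'}$ only rearranges the letters from $y$ to $y'$, without changing their
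total length. This gives the first two identities.

In the third identity both sides vanish unless letter $y$ is a spacer and letter $y'$ is a
dimer. In that case write $\eta=u\,z\,11\,u'$, where $z$ begins with the zero of letter $y$ and
$11$ is letter $y'$. In terms of letters, with spacers $s_j=1^{r_j}0$, the hop is
\[
s_0(11)^{m_1}s_1\cdots s_{k-1}(11)^{m_k}\,(11)\ \longmapsto\
(11)\,(11)^{m_1}s_0(11)^{m_2}s_1\cdots(11)^{m_k}s_{k-1}.
\]
In terms of bits this says
\[
c_y^*c_{y'}\,(u\,z\,11\,u')=(-1)^{D(z)}\;u\,11\,\hat z\,u'.
\]
The interval $\Lambda_E$ lies within $z$ on the left side and within $\hat z$ on the right side.
Pad $z$ with zeros in both directions. Then $T$ maps it to the padded word $\hat z$, shifted
by two sites. By the definition of $\sigma$, the move $E$ kills $z$ exactly when $\sigma(E)$
kills $\hat z$. Otherwise $E$ maps $z$ to some $z'$ with $D(z')=D(z)+D$, and
$e^{\im pd}\sigma(E)$ maps $\hat z$ to $(-1)^D\hat z'$. Both sides of the third identity then
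give $(-1)^{D(z')}u\,11\,\hat z'u'$.
\end{proof}

\section{Properties of the limit probability space}

Fix $\beta$, $v$ and $x(t)$ as in Theorem \ref{thm:main}. From now on $t$ runs through an
arbitrary sequence tending to infinity, on which we fix a free ultrafilter. It suffices to
show that the limits in the theorem vanish along this ultrafilter, and we may take the $a_s$
local. All estimates refer to $t\to\infty$ and are uniform in $M$.

\subsection{Finite systems}
Let $n=\lceil C_0t\rceil$, where $C_0$ is a sufficiently large constant. On
$\bigoplus_{8n\leq L\leq32n+1}B(\cH_L)$ let $\omega_t$ be the state with density proportional
to $\zeta^Le^{-\beta H}$. It is a mixture of Gibbs states of intervals. Put
$\|Y\|_t=\omega_t(Y^*Y)^{1/2}$. All words which occur have at least $4n$ letters, and all
words with $8n\leq M\leq16n$ letters do occur. So \eqref{eq:weight} gives
\begin{equation}\label{eq:domination}
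\omega_t(Y)\leq C\max_{4n\leq M\leq32n+1}\nu_M(Y)\qquad(Y\geq0).
\end{equation}

Put $o_0=\lfloor2\gamma n\rfloor$, $o_1=o_0+x(t)$ and $y_i=\lfloor o_i/\gamma\rfloor$. For a
local observable $a$ let $a^{[i]}$ be its copy with the site $0$ placed at bit $o_i$.
Since $|v|<2\gamma$, for large $t$ we can write
\begin{equation}\label{eq:p}
y_1-y_0=-2t\sin p_t,\qquad p_t\to p\in(-\pi/2,\pi/2).
\end{equation}
This $p$ is the parameter we use in the definition of $\sigma$.

Let $\cI=[n,3n]\cap\ZZ$. If $f$ is a unit vector supported in $|y-2n|\leq n/2$ and $|s|\leq t$,
then
\begin{equation}\label{eq:speed}
e^{\im s\Delta_M}f,\quad e^{\im s\Delta}f,\quad 1_\cI e^{\im s\Delta}f\quad
\text{agree up to }O(e^{-cn}),
\end{equation}
because their power series agree up to order $n/2$.

The number of the letter which covers the bit $o_i$ is not constant, and we need a linear
approximation to it. Let $N(y)$ be the number of dimers among the first $y$ letters. Let
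$\lambda(k)$ be the total length of the first $k$ spacers (of all spacers, if there are fewer).
With $k_i=\lfloor(1-\rho)y_i\rfloor$ define the diagonal operators
\[
Z_i=-\gamma^{-1}\bigl((2-\mu)(N(y_i)-\rho y_i)+\lambda(k_i)-\mu k_i\bigr).
\]

\begin{proposition}\label{prop:typical}
We have $\omega_t(Z_i^2)=O(t)$. There is a set of \emph{typical} words, whose projection $\chi$
satisfies $\omega_t(1-\chi)=O(t^{-10})$, with the following property. For every typical word,
$Z_i=O(\sqrt t\log t)$, and the letter covering the bit $o_i$ has the number
$y_i+Z_i+O(t^{1/3})$.
\end{proposition}

\begin{proof}
By \eqref{eq:domination} it is enough to estimate under $\nu_M$. There $N(y')-N(y)$ is
distributed like a sum of $y'-y$ independent Bernoulli variables, with mean
$\rho(y'-y)+O(1)$ by \eqref{eq:F}. In particular there are at least $3(1-\rho)n$ spacers,
outside an event of exponentially small probability. Apart from this event, $\lambda$ is a random
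walk with bounded steps of mean $\mu$. This gives the first claim.

Call a word typical if all increments of $N(y)-\rho y$ for $y\leq3n$, and of $\lambda(k)-\mu k$
for $k\leq3(1-\rho)n$, over intervals of any length $r\geq1$ are at most $\sqrt r\log t$ in
absolute value. Hoeffding's inequality gives the bound on $1-\chi$. For a typical word and
$|y-y_i|\leq t^{3/5}$, the first $y$ letters have total length
\[
2N(y)+\lambda(y-N(y))=o_i+\gamma(y-y_i-Z_i)+O(t^{3/10}\log t).
\]
The left side is increasing in $y$, and the last claim follows.
\end{proof}

\subsection{The limit}
Consider the $C^*$-algebra of bounded sequences $(Y_t)$ for which
$s\mapsto e^{\im sH}Y_te^{-\im sH}$ is norm continuous uniformly in $t$. It contains every
bounded sequence with $\|[H,Y_t]\|$ bounded. The limit $\omega$ of the $\omega_t$ along the
ultrafilter is a KMS state for this flow. Let $\cN$ be its GNS von Neumann algebra, $\Omega$
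the cyclic and separating vector, and $[Y_t]\in\cN$ the image of a sequence. Then
\begin{itemize}
\item $[Y_t]=0$ if $\|Y_t\|_t\to0$;
\item $[Y_t]$ lies in the centralizer if $\|[H,Y_t]\|\to0$;
\item $\theta[Y_t]=[e^{\im tH}Y_te^{-\im tH}]$ defines an $\omega$-preserving automorphism of $\cN$.
\end{itemize}
For local $a$ put
\[
\pi_0(a)=[a^{[0]}],\qquad\pi_1(a)=\theta[a^{[1]}].
\]
We take $C_0\geq2C_1$. By (S1) and (S4),
\begin{equation}\label{eq:moments}
\omega\bigl(\pi_{i(1)}(a_1)\cdots\pi_{i(l)}(a_l)\bigr)
=\lim_t\ff_\beta\bigl(\pi^t_{i(1)}(a_1)\cdots\pi^t_{i(l)}(a_l)\bigr)
\end{equation}
along the ultrafilter. In particular $\omega\circ\pi_i=\ff_\beta$. As $\omega$ is faithful, $\pi_i$
extends to a normal embedding of $\cM$ into $\cN$. Thus $\pi_i$ is defined on all moves.

\subsection{Slow modes}
For $\phi\in L^2(\RR)$ define $\iota_i\phi\in\ell^2(\cI)$ by
\[
(\iota_i\phi)(y)=e^{\im p_ty}\,t^{1/4}\int_{(y-y_i-1)/\sqrt t}^{(y-y_i)/\sqrt t}\phi(x)\,dx .
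\]
The maps $\iota_i$ are contractions and are asymptotically isometric. Moreover
\begin{equation}\label{eq:slow}
\|S\iota_i\phi-e^{-\im p}\iota_i\phi\|\to0 .
\end{equation}
Hence $\|(\Delta-2\cos p)\iota_i\phi\|\to0$, and therefore
\[
J_0(\phi,\psi)=\bigl[\dG(|\iota_0\phi\ra\la\iota_0\psi|)\bigr],\qquad
J_1(\phi,\psi)=\theta\bigl[\dG(|\iota_1\phi\ra\la\iota_1\psi|)\bigr]
\]
lie in the centralizer. Their norms are at most $\|\phi\|\|\psi\|$.

Let $\kappa=F(2\cos p)\in(0,1)$. Let $\tr_\kappa$ be the quasi-free state with covariance
$\kappa\cdot1$ on the $*$-algebra generated by the elements $c^*(\phi)c(\psi)$ of the CAR
algebra over $L^2(\RR)$. It is a trace.

\begin{proposition}\label{prop:modes}
\textup{1)} With $U=e^{\im\sk^2\cos p}$ we have $J_0(\phi,\psi)=J_1(U\phi,U\psi)$.

\textup{2)} Let $e$ be a projection in the centralizer which commutes with all $J_0(\phi,\psi)$,
and let $G$ be a polynomial in these elements. Then $\omega(eG)=\omega(e)\tr_\kappa(G)$,
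where $J_0(\phi,\psi)$ is read as $c^*(\phi)c(\psi)$ on the right.
\end{proposition}

\begin{proof}
1) Suppose first that $\hat\phi$ is smooth with compact support. Up to $o(1)$ in norm,
$\iota_i\phi$ is then $e^{\im p_ty}t^{-1/4}\phi((y-y_i)/\sqrt t)$, a superposition of plane waves
with momenta $p_t+k/\sqrt t$ for bounded $k$. We have
\[
2t\cos(p_t+k/\sqrt t)=2t\cos p_t-2\sqrt t\,k\sin p_t-k^2\cos p+o(1).
\]
Together with \eqref{eq:p} this gives
$e^{-\im t\Delta}\iota_0\phi=e^{-2\im t\cos p_t}\iota_1U\phi+o(1)$. By density this holds for all
$\phi$, and by \eqref{eq:speed} we may replace $\Delta$ by $\Delta_M$. The scalar phase cancels
in $|\cdot\ra\la\cdot|$.

2) By \eqref{eq:F} and \eqref{eq:slow},
$\la\iota_0\psi,F(\Delta_M)\iota_0\phi\ra\to\kappa\la\psi,\phi\ra$. Wick's formula and
\eqref{eq:domination} yield $\omega(G^*G)\leq C\tr_\kappa(G^*G)$. So $G\mapsto\omega(eG)$ is a
well defined positive trace, dominated by $C\tr_\kappa$. Now $G$ involves a finite-dimensional
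space of modes. Conjugate $G$ by unitaries of the algebra which move this space to $r$ mutually
orthogonal spaces. The average of these $r$ conjugates tends to the scalar $\tr_\kappa(G)$ in
$L^2(\tr_\kappa)$ as $r\to\infty$. The trace $\omega(e\,\cdot)$ has the same value on all the
conjugates, and the claim follows.
\end{proof}

\subsection{The position of an observable is classical}
The dynamics is simple in terms of letters, whereas observables sit at fixed bits. The next
proposition says that, on the scale $\sqrt t$, the discrepancy can be treated as a classical
random variable.

\begin{proposition}\label{prop:classical}
There are spectral measures $e_0,e_1$ on $\RR$, with values in the centralizer, such that
\[
\int f\,de_0=[f(Z_0/\sqrt t)],\qquad\int f\,de_1=\theta[f(Z_1/\sqrt t)]
\qquad(f\in C_0(\RR)).
\]
The measure $e_i$ commutes with all $J_i(\phi,\psi)$ and with $\pi_i(\cM)$. Moreover, $e_0$
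commutes with $\pi_1(\cM)$.
\end{proposition}

\begin{proof}
The commutator $[Z_i,Y]$ is bounded in norm, uniformly in $t$, in three cases.
The first two are $Y=H$ and $Y=\dG(|\iota_i\phi\ra\la\iota_i\psi|)$. These commute with
$\lambda(k_i)$, and their commutator with $N(y_i)$ is $\dG$ of an operator of bounded norm and
rank at most two. The third is a copy of an elementary move $E$. It replaces a bounded number
of consecutive letters, so it changes any $N(y)$ and any $\lambda(k)$ by a bounded amount. In
these cases $\|[f(Z_i/\sqrt t),Y]\|\to0$ if $\hat f$ is smooth with compact support, and hence
for all $f\in C_0(\RR)$. The resulting representations of $C_0(\RR)$ are nondegenerate because
$\omega_t(Z_i^2)=O(t)$. Since elementary moves generate $\cM$, this proves everything except
the last assertion.

For that, put $Z'=e^{-\im tH}Z_0e^{\im tH}$, and write $E$ for the copy $E^{[1]}$ of an
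elementary move. We must show that $\|[e^{\im sZ'/\sqrt t},E]\|_t\to0$, locally uniformly in
$s$. We use the inequality
\[
\|YY'\|_t\leq\|Y\|_t\,\|e^{\beta H/2}Y'e^{-\beta H/2}\|.
\]
The last norm is bounded for $Y'=E$, by (S3). It is also bounded for $Y'=e^{\im sZ'/\sqrt t}$.
Indeed, $[H,Z_0]$ is $\dG$ of an operator of bounded trace norm, so
$e^{\beta H/2}Z'e^{-\beta H/2}-Z'$ is bounded. By Duhamel's formula it therefore suffices to prove
$\|[Z',E]\|_t=o(\sqrt t)$. As $\lambda(k_0)$ is conserved, this follows from
\begin{equation}\label{eq:goal}
\bigl\|[e^{-\im tH}N(y_0)e^{\im tH},E]\bigr\|_t=O(t^{1/3}).
\end{equation}

Let $\Pi$ be the projection of $\ell^2(\ZZ)$ onto the places $y\leq y_0$, and put
$h=e^{-\im t\Delta}\Pi e^{\im t\Delta}-\Pi$. The commutator $[\Delta,\Pi]$ has rank two and is
supported on $\{y_0,y_0+1\}$. Writing $h$ as a time integral and using \eqref{eq:speed}, we get
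\[
e^{-\im tH}N(y_0)e^{\im tH}=N(y_0)+\dG(1_\cI h1_\cI)+o(1)
\]
in norm. We know that $[N(y_0),E]$ is bounded. Let $\mathsf y$ be the position operator on
$\ell^2(\ZZ)$. Since $e^{\im t\Delta}\mathsf ye^{-\im t\Delta}=\mathsf y+\im t[\Delta,\mathsf y]$,
and $[\Delta,\mathsf y]$ has nearest neighbor entries $\pm1$, we have
\[
\|h\|\leq1,\qquad\|[S,h]\|_2\leq2,\qquad\|[\mathsf y,h]\|_2=\sqrt2\,t .
\]
Put $b=t^{2/3}$. Let $h_-$ and $h_+$ be the compressions of $h$ to $\cI\cap\{y<y_1-b\}$ and to
$\cI\cap\{y>y_1+b\}$, and let $h'=1_\cI h1_\cI-h_--h_+$. An entry of $h'$ either lies in one of at
most $2b+1$ rows or columns, or has $|y-y'|\geq2b$. Hence
\[
\|h'\|_2\leq2\sqrt{2b+1}+t/b=O(t^{1/3}).
\]
For any $h''$ of bounded norm, supported within a bounded distance of $\cI$, the estimates
\eqref{eq:F} and \eqref{eq:domination} give
\begin{equation}\label{eq:variance}
\|\dG(h'')-\Tr(F(\Delta)h'')\|_t\leq C\|h''\|_2+o(1).
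\end{equation}
Thus $\|[\dG(h'),E]\|_t=O(t^{1/3})$.

For a typical word, the letters with $y<y_1-b$ are left and those with $y>y_1+b$ are right, in
the sense of Proposition \ref{prop:exchange}. That proposition gives
\[
[\dG(h_-+h_+),E]=\dG(h_+-S^dh_+S^{-d})\,E+R,\qquad R\chi=0 .
\]
Here $\|R\|=O(t)$, so $\|R\|_t\leq\|R\|\,\|1-\chi\|_t\to0$. The operator $h''=h_+-S^dh_+S^{-d}$
has bounded Hilbert--Schmidt norm, because $[S,h_+]$ does. Also $\Tr(F(\Delta)h'')=0$, because $S$
commutes with $\Delta$. By \eqref{eq:variance} the first term is therefore $O(1)$ in $\|\cdot\|_t$. This
proves \eqref{eq:goal}.
\end{proof}

\section{The limit distribution is quantum invariant}

We first carry the exchange relations over to $\cN$.

\begin{proposition}\label{prop:limitexchange}
Let $I=(a,b)$ be a bounded interval, let $\psi$ be supported in $[b,\infty)$, and put
$V=J_i(\phi,\psi)e_i(I)$. Then for every move $g$
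\[
V\pi_i(g)=\begin{cases}
\pi_i(\sigma g)V&\text{if $\phi$ is supported in $(-\infty,a]$,}\\
\pi_i(g)V&\text{if $\phi$ is supported in $[b,\infty)$.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $g=E$ be elementary, and let $f$ be continuous with compact support in $I$. Consider a
typical word on which $f(Z_i/\sqrt t)\neq0$. For large $t$, Proposition \ref{prop:typical} shows
that the letters in the support of $\iota_i\psi$ are right for $E^{[i]}$. Those in the support of
$\iota_i\phi$ are left in the first case and right in the second. In the first case Proposition
\ref{prop:exchange} gives, on this word,
\[
\dG(|\iota_i\phi\ra\la S^d\iota_i\psi|)\,E^{[i]}
=e^{\im pd}\,\sigma(E)^{[i]}\,\dG(|\iota_i\phi\ra\la\iota_i\psi|).
\]
By \eqref{eq:slow}, removing $S^d$ on the left produces the same factor $e^{\im pd}$, up to $o(1)$
in norm. In the second case $S^d$ acts on both vectors and the two phases cancel. Now multiply
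on the right by $f(Z_i/\sqrt t)$, pass to $\cN$, apply $\theta$ if $i=1$, and let $f$ increase to
$1_I$. As $e_i$ commutes with $\pi_i(\cM)$, this proves the claim for $E$.

The set of moves for which the claim holds is closed under products and orthogonal sums. So it
contains all local matrix units, and hence all local spin flips. The corresponding identity for
bounded functions $c$, with $\sigma c=c\circ T^{-1}$, is linear and is preserved under bounded
pointwise limits. It holds for cylinder functions, hence for all bounded Borel functions. Every
move is an orthogonal sum of products of flips and such functions.
\end{proof}

Next we concentrate the modes near the position of the observables at time $0$. For
$\phi\in L^2(\RR)$, $s\in\RR$ and $\ee>0$ put
\[
\phi_{s,\ee}(x)=\ee^{-1/2}\phi\Bigl(\frac{x-s}\ee\Bigr),\qquad
\psi_{s,\ee}=1_{[s+1/\ee,\;s+1/\ee+1]},
\]
and define
\[
B_\ee(\phi)=\int J_0(\phi_{s,\ee},\psi_{s,\ee})\,de_0(s).
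\]
The integrand commutes with $e_0$ and is uniformly norm continuous in $s$. So the integral is a
norm limit of Riemann sums. It is linear in $\phi$, lies in the centralizer, and has norm at most
$\|\phi\|$.

\begin{proposition}\label{prop:B}
Let $\phi,\phi'\in L^2(\RR)$, let $g$ be a move, and let $\ee\to0$.

\textup{1)} For $i=0,1$, the operators
\[
R_\ee=B_\ee(\phi)\pi_i(g)-\pi_i(\sigma g)B_\ee(P_i\phi)-\pi_i(g)B_\ee((1-P_i)\phi)
\]
tend to $0$ strongly.

\textup{2)} Both $B_\ee(\phi')^*B_\ee(\phi)$ and $B_\ee(\phi)B_\ee(\phi')^*$ tend weakly to the
scalar $\kappa(1-\kappa)\la\phi',\phi\ra$.
\end{proposition}

\begin{proof}
1) By linearity we may assume that $P_i\phi=\phi$ or $P_i\phi=0$.

Let $i=0$. If $\phi$ vanishes near $0$, then Proposition \ref{prop:limitexchange} applies to each
term of a sufficiently fine Riemann sum. So $R_\ee=0$ for such $\phi$, and by density for all
$\phi$.

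Let $i=1$, and put $c=\cos p>0$. By Proposition \ref{prop:modes} the integrand of $B_\ee(\phi)$ is
$J_1(U\phi_{s,\ee},U\psi_{s,\ee})$. We have $U^*\sx U=\sx-2c\,\sk$. So the distribution of $\sx$ in
the vector $U\phi_{s,\ee}$ is the distribution of
\[
s+\ee^{-1}(\ee^2\sx-2c\,\sk)
\]
in the vector $\phi$. The operator $\ee^2\sx-2c\,\sk$ is the conjugate of $-2c\,\sk$ by
$e^{\im\ee^2\sx^2/4c}$, which tends strongly to $1$. Hence the mass of $U\phi_{s,\ee}$ escapes to
$-\infty$ if $P_1\phi=\phi$, and to $+\infty$ if $P_1\phi=0$. The mass of $U\psi_{s,\ee}$ escapes to
$+\infty$, since $U$ commutes with translations. All of this is uniform for bounded $s$.

Fix $K$ and put $I=(-K,K)$. By Proposition \ref{prop:classical} we can write
$R_\ee=\int R_\ee(s)\,de_0(s)$, with $R_\ee(s)$ commuting with $e_0$. Cut off the two vectors to the
appropriate sides of $I$. By Proposition \ref{prop:limitexchange} we obtain
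\[
R_\ee(s)=R'_\ee(s)+R''_\ee(s),\qquad R'_\ee(s)e_1(I)=0,\qquad
\sup_{s\in I}\|R''_\ee(s)\|\to0 .
\]
Both summands commute with $e_0$, as they are formed from elements $J_0(\cdot,\cdot)$ and from
$\pi_1(\cM)$. Writing $e_0$ on the left in the Riemann sums, we see that
$\|e_0(I)R_\ee e_1(I)\|\to0$. Therefore
\[
\limsup_{\ee\to0}\|R_\ee\Omega\|\leq
C\bigl(\|(1-e_0(I))\Omega\|+\|(1-e_1(I))\Omega\|\bigr),
\]
and the right side tends to $0$ as $K\to\infty$. Since $R_\ee$ is bounded and $\Omega$ is
separating, $R_\ee\to0$ strongly.

2) Let $Y_\ee=\int Y_\ee(s)\,de_0(s)$ be one of the two products, and put
$c'=\kappa(1-\kappa)\la\phi',\phi\ra$. For fixed $s$ the vectors $\phi_{s,\ee}$, $\phi'_{s,\ee}$ and
$\psi_{s,\ee}$ tend weakly to $0$, and the first two become orthogonal to the third. By Wick's
formula, $\tr_\kappa(GY_\ee(s))\to c'\tr_\kappa(G)$ for every polynomial $G$ in the
$J_0(\cdot,\cdot)$. Proposition \ref{prop:modes} and dominated convergence give, for each Borel set
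$A$,
\[
\omega(e_0(A)GY_\ee)=\int_A\tr_\kappa(GY_\ee(s))\,\omega(e_0(ds))\longrightarrow
c'\,\omega(e_0(A)G).
\]
The vectors $Y_\ee\Omega$ lie in the closed span of the vectors $e_0(A)G\Omega$. Hence
$Y_\ee\Omega\to c'\Omega$ weakly. Again boundedness and the separating property finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix moves $g_1,\dots,g_l$ and indices $i(1),\dots,i(l)$. For $\epsilon\in\{0,1\}^l$ write
\[
w^\epsilon=\pi_{i(1)}(\sigma^{\epsilon_1}g_1)\cdots\pi_{i(l)}(\sigma^{\epsilon_l}g_l),\qquad
Q^\epsilon=P_{i(l)}^{(\epsilon_l)}\cdots P_{i(1)}^{(\epsilon_1)},
\]
and let $w=w^{(0,\dots,0)}$. We move $B_\ee(\phi)$ through $w$ from left to right. By the first
part of Proposition \ref{prop:B}, applied $l$ times,
\[
B_\ee(\phi)\,w-\sum_\epsilon w^\epsilon B_\ee(Q^\epsilon\phi)\longrightarrow0\qquad\text{strongly.}
\]
Multiply on the left by $B_\ee(\phi')^*$ and apply $\omega$. Since $B_\ee(\phi')^*$ is bounded and
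lies in the centralizer, we get
\[
\omega\bigl(B_\ee(\phi')^*B_\ee(\phi)\,w\bigr)
-\sum_\epsilon\omega\bigl(w^\epsilon B_\ee(Q^\epsilon\phi)B_\ee(\phi')^*\bigr)\longrightarrow0 .
\]
We use the second part of Proposition \ref{prop:B} and divide by $\kappa(1-\kappa)$. This gives
\[
\omega(w)\la\phi',\phi\ra=\sum_\epsilon\omega(w^\epsilon)\la\phi',Q^\epsilon\phi\ra
\qquad\text{for all }\phi,\phi'\in L^2(\RR),
\]
which is \eqref{eq:invariance}. So the joint distribution of $\pi_0$ and $\pi_1$ is quantum
invariant.

By Proposition \ref{prop:mixing}, all local matrix units belong to the set $\cS_0$ of Proposition
\ref{prop:free}. By that proposition and linearity, alternating products of centered local
observables have expectation zero in $\cN$. In view of \eqref{eq:moments}, the limits in the
theorem vanish along our ultrafilter. The sequence of times was arbitrary, so they vanish as
$t\to\infty$.
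\end{proof}

\begin{remark}
The mixing of $\sigma$ cannot be dispensed with, and it is the place where the different lengths
of the letters matter. Consider the XX chain, whose moves are $10\leftrightarrow01$. It is also a
system of free fermions, but carrying a fermion across an observable only produces a sign. The
analogue of $\sigma$ therefore fixes all even observables, and \eqref{eq:invariance} says nothing
about them. These observables do commute asymptotically, so they do not become free. In the
folded chain a passing dimer displaces the spacers, an effect familiar from the scattering theory
of the model \cite{PGH,P}. By \eqref{eq:zk} it also displaces the other dimers, by one site for
each spacer $0$. Thus no observable stays in place.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} concerns two times, and the volume is infinite before $t\to\infty$. The
proof gives no rate of convergence. We make no claim about three or more widely separated times,
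about rays with $|v|\geq v_\beta$, or about late times in a fixed finite volume.
\end{remark}

\end{document}
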